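\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

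\title[The cone conjecture and termination of flips]{On the cone conjecture and termination of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Morrison--Kawamata cone conjecture implies termination of flips for projective klt
pairs with a weak Zariski decomposition. Nothing is assumed about flips in lower dimension, and the
conjecture is needed only for the fiber of the Iitaka fibration. As an application, every minimal model
program for a generalized klt pair on a non-uniruled variety terminates if that fiber is an abelian
variety, a hyperk\"ahler manifold of known type, a Calabi--Yau manifold with finitely generated
effective cone, or a product of these. The variety and the fiber may have any dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A minimal model program for a projective klt pair $(X,B)$ is a sequence
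\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\]
of divisorial contractions and flips. Its steps exist by~\cite{BCHM}, and only finitely many of them
contract a divisor. The termination conjecture predicts that the sequence is finite, however the
extremal rays are chosen. Shokurov~\cite{Sho04} reduced it to two properties of minimal log
discrepancies. One of them, lower semicontinuity, has been proved by Landi~\cite{Lan26}. The other, the
ascending chain condition, is open.

When $K_X+B$ is effective, Birkar~\cite{Bir07} found an approach by induction on the dimension. Hacon and
Moraga~\cite[Theorem 1]{HM20} extended it to generalized log canonical pairs with a weak Zariski
decomposition: their flips terminate in dimension $n$, provided that all generalized klt flips
terminate in dimension at most $n-1$. See~\cite{CT23} for real coefficients. Minimal models are now known
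to exist~\cite{OAIa}, so a weak Zariski decomposition exists exactly in the pseudo-effective case. The
inductive hypothesis, however, includes pairs that are not pseudo-effective, and it is available only in
low dimension. See~\cite{OAIc} for fourfolds and~\cite{Tra26} for work on fivefolds.

In arbitrary dimension, klt programs with scaling of an ample divisor terminate (see~\cite{BCHM,HW26}).
For arbitrary programs, the main result is due to Hashizume~\cite{Has26}, who proved termination when
$K_X+B$ or $B$ is big. He uses a lower bound for local volumes due to Han, Qi and Zhuang~\cite{HQZ25}
to show that only finitely many models can appear. This finiteness fails without bigness, already for
non-uniruled threefolds~\cite{Les18}. Termination is also known for log flips on irreducible symplectic
manifolds~\cite{LP16}.

In this article we remove the inductive hypothesis of Hacon and Moraga for klt pairs. In its place we put
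a condition on a single Calabi--Yau pair, the generic fiber of the Iitaka fibration of a minimal model.
We call this pair the \emph{Iitaka fiber}, and we ask it to be \emph{virtually polyhedral}
(Definition~\ref{d-poly}). This is a weak form of the Morrison--Kawamata cone conjecture, and it may be
checked after a finite cover. We work over $\cc$, and all divisors have rational coefficients.

\begin{introthm}\label{t-main}
Let $(X,B+M)$ be a projective generalized klt pair. Let $\mu\colon V\to X$ be a projective birational
morphism, and let $(V,\Delta)$ be a $\qq$-factorial klt pair with a weak Zariski decomposition such that
$\mu_*\Delta\leq B$. Assume that $(V,\Delta)$ has a virtually polyhedral Iitaka fiber.
Then every minimal model program for $K_X+B+M$ terminates.
\end{introthm}

The main choices for $(V,\Delta)$ are a small $\qq$-factorialization of $X$ with the transform of $B$,
and a resolution of $X$ with $\Delta=0$. They give the following statement.

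\begin{introcor}\label{c-cone}
Assume the cone conjecture in dimension $d$. Let $(X,B+M)$ be a projective $\qq$-factorial generalized
klt pair with $\kappa(K_X+B)=\dim X-d\geq 0$. Then every minimal model program for $K_X+B+M$ terminates.

If the cone conjecture holds in all dimensions, then flips terminate for all projective klt pairs with a
weak Zariski decomposition, and for all generalized klt pairs on non-uniruled projective varieties.
\end{introcor}

The case $d=0$ is termination for pairs of general type. The cone conjecture is known for several
families of unbounded dimension, so we obtain unconditional results. A projective irreducible symplectic
manifold is of \emph{known type} if it is of $K3^{[m]}$, generalized Kummer, OG6 or OG10 type.

\begin{introcor}\label{c-known}
Let $X$ be a non-uniruled normal projective variety. Suppose that the geometric generic fiber of the
Iitaka fibration of a resolution of $X$ is birational to a projective manifold with a finite \'etale
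cover that is a product of varieties of the following kinds:
\begin{enumerate}
\item abelian varieties,
\item irreducible symplectic manifolds of known type,
\item manifolds with trivial canonical class and irregularity zero whose effective cone is finitely generated,
\item general hypersurfaces of degree $(2,\dots,2)$ in $(\mathbb{P}^1)^{m+1}$, where $m\geq 3$.
\end{enumerate}
Then every minimal model program for every generalized klt pair on $X$ terminates.
\end{introcor}

Theorem~\ref{t-main} follows from a uniform estimate for volumes of valuations. It extends the bound
of~\cite{HQZ25} from pairs of general type to pairs of any non-negative Kodaira dimension, under the
same condition on the Iitaka fiber.

\begin{introthm}\label{t-vol}
Let $(V,\Delta)$ be a projective $\qq$-factorial klt pair of dimension $n$ with a weak Zariski
decomposition and a virtually polyhedral Iitaka fiber. There is a constant $c>0$ with the following
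property. Let $V\dashrightarrow X$ be a birational contraction to a projective $\qq$-factorial variety
such that $(X,\Delta_X)$ is log canonical, where $\Delta_X$ is the push-forward of $\Delta$. Then
\[
a_v(V,\Delta)^n\cdot\vol_X(v)\geq c
\]
for every divisorial valuation $v$ whose center on $X$ is a closed point.
\end{introthm}

As in~\cite{HQZ25}, we bound $\vol_X(v)$ by finding a large linear system whose members have small
order along $v$. The Iitaka fibration supplies such a system in the directions of its base. For the
directions of the fiber, we take an ample divisor on $X$ that misses the center of $v$, and we move it
into a fixed polyhedral cone by a birational automorphism. Its class becomes $\sum h_kD_k$ modulo
vertical divisors. The difficulty is that the ratios of the $h_k$ are unbounded.
Proposition~\ref{p-step} deals with one order of magnitude at a time, using multiplier ideals and
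Wronskians.

The natural goal is termination for all pairs with a weak Zariski decomposition, with no further
hypothesis. We do not reach it: for an arbitrary Calabi--Yau fiber, Theorem~\ref{t-main} remains
conditional. Unlike~\cite{HM20}, we also do not treat log canonical pairs that are not klt, or
generalized pairs that are pseudo-effective only because of their nef part.

\section{Preliminary results}

\subsection{Generalized pairs and valuations}
We follow~\cite{KM98}, and~\cite{BZ16,HM20} for generalized pairs. Thus the nef part $M$ of $(X,B+M)$ is
the push-forward of a nef $\qq$-divisor $M'$ on a higher model. A \emph{divisorial valuation} is a
valuation $v=\ord_E$, where $E$ is a prime divisor over $X$. We write $a_v(X,B+M)$ for its log
discrepancy, and $v(D)$ for the coefficient of $E$ in the pull-back of a $\qq$-Cartier divisor $D$. A
pair is \emph{sub-klt} if its log discrepancies are positive, its boundary being allowed negative
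coefficients. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

\begin{lemma}\label{l-compare}
Let $a$ and $a'$ be the log discrepancy functions of two projective generalized sub-klt pairs with the
same function field. Let $D$ be a $\qq$-Cartier divisor on a projective model. There is a constant $C$
such that $a'_v\leq Ca_v$ and $|v(D)|\leq Ca_v$ for all divisorial valuations $v$.
\end{lemma}

\begin{proof}
Take a common resolution $W$ on which the nef parts descend. We may assume that both crepant boundaries
and the pull-back of $D$ are supported on a reduced simple normal crossing divisor $\Sigma$. Then
$v(\Sigma)\leq a_v(W)$. The crepant boundaries have coefficients less than one, so $a_v$ and $a'_v$ lie
between two positive multiples of $a_v(W)$. Also $|v(D)|$ is at most a multiple of $v(\Sigma)$.
\end{proof}

A \emph{flip} consists of small projective birational morphisms $X\to S\leftarrow X^+$, not both
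isomorphisms, such that $K_X+B+M$ is anti-ample over $S$ and its transform is ample over $S$. Consider
the locus in $S$ over which one of the two morphisms is not an isomorphism. Its preimages in $X$ and
$X^+$ are the \emph{flipping} and \emph{flipped loci}. Log discrepancies do not decrease along a minimal
model program. Under a flip they increase strictly for valuations centered in the flipping
locus (see~\cite[Lemma 3.38]{KM98}).

A generalized klt pair has a small $\qq$-factorialization~\cite[\S 4]{BZ16}. If $X$ is $\qq$-factorial
and $0\leq\Delta\leq B$, the negativity lemma gives
\begin{equation}\label{e-drop}
a_v(X)\geq a_v(X,\Delta)\geq a_v(X,B+M).
\end{equation}

\subsection{Weak Zariski decompositions and Iitaka fibers}
A pair $(V,\Delta)$ has a \emph{weak Zariski decomposition} if, on some higher model, the pull-back of
$K_V+\Delta$ is numerically the sum of a nef divisor and an effective divisor. In that case $K_V+\Delta$
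is pseudo-effective. We use the existence of minimal models together with abundance.

\begin{theorem}[\cite{OAIa,OAIb}]\label{t-gmm}
Let $(V,\Delta)$ be a projective $\qq$-factorial klt pair with $K_V+\Delta$ pseudo-effective. Then it
has a good minimal model. This is a birational contraction to a projective $\qq$-factorial klt pair
$(V^{\min},\Delta^{\min})$, where $\Delta^{\min}$ is the push-forward of $\Delta$, such that
$K_{V^{\min}}+\Delta^{\min}$ is semiample and the log discrepancy of every contracted divisor strictly
increases.
\end{theorem}

Let $f\colon V^{\min}\to Z$ be the contraction defined by $K_{V^{\min}}+\Delta^{\min}$. Its generic
fiber, with the restricted boundary, is a pair over the field $\cc(Z)$. We call it an \emph{Iitaka
fiber} of $(V,\Delta)$.

\subsection{The cone conjecture}
In this subsection, $K$ is the function field of a complex variety or an algebraic closure of such a
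field. In the second case $K$ is isomorphic to $\cc$. A \emph{Calabi--Yau pair} over $K$ is a
geometrically integral projective klt pair $(F,\Delta)$ with $K_F+\Delta\sim_\qq 0$. A
\emph{pseudo-automorphism} is a birational self-map that is an isomorphism in codimension one and
preserves $\Delta$. A divisor is \emph{mobile} if some positive multiple has a non-empty linear system
without fixed components.

Let $K$ be algebraically closed and let $F$ be $\qq$-factorial. The part of the \emph{cone conjecture}
that we use~\cite[Conjecture 2.1]{Tot10} says the following: the pseudo-automorphisms have a rational
polyhedral fundamental domain on $\overline{\rm Mov}(F)\cap{\rm Eff}(F)$.

\begin{definition}\label{d-poly}
A $\qq$-factorial Calabi--Yau pair $(F,\Delta)$ over $K$ is \emph{polyhedral} if there are effective
divisors $D_1,\dots,D_r$ and a finitely generated group $\Gamma$ of pseudo-automorphisms with the
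following property. For every big mobile divisor $H$ on $F$, there are $g\in\Gamma$ and
$h_k\in\qq_{\geq0}$ with
\[
g^*H\equiv h_1D_1+\dots+h_rD_r.
\]
A Calabi--Yau pair $(F,\Delta)$ over $K$ is \emph{virtually polyhedral} if there are a finite extension
$K'/K$, a polyhedral pair $(F',\Delta')$ over $K'$, and a generically finite surjective morphism
$F'\to F_{K'}$ under which $K_F+\Delta$ pulls back to $K_{F'}+\Delta'$.
\end{definition}

The definition involves finitely many data, and these descend from $\overline K$ to a finite extension of
$K$. Hence $(F,\Delta)$ is virtually polyhedral as soon as its base change to $\overline K$ is. If $F$
is $\qq$-factorial with finitely generated effective cone, then $(F,\Delta)$ is polyhedral with
$\Gamma=1$. This applies when $F$ has Picard number one over $K$.

\begin{lemma}\label{l-poly}
Let $K$ be algebraically closed, and consider $\qq$-factorial Calabi--Yau pairs over $K$.
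\begin{enumerate}
\item A pair that satisfies the cone conjecture is polyhedral.
\item The varieties listed in Corollary~\ref{c-known} are polyhedral.
\item A pair that is isomorphic in codimension one to a polyhedral pair is polyhedral.
\item A product of two polyhedral pairs, one of which has irregularity zero, is polyhedral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the $D_k$ to generate a fundamental domain. Consider a group of lattice automorphisms that
preserves a non-degenerate open convex cone, and suppose that the translates of one rational polyhedral
subcone of its closure cover the open cone. Such a group is finitely generated
by~\cite[Corollary 4.15]{Loo14}. Apply this to the interior of the movable cone, and lift generators to
pseudo-automorphisms.

(2) The cone conjecture holds for abelian varieties~\cite{PS12} and for the hypersurfaces in the
list~\cite{CO15}. On a projective irreducible symplectic manifold, the birational automorphisms have a
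rational polyhedral fundamental domain on the convex hull of the rational points of
$\overline{\rm Mov}(F)$~\cite[Theorem 6.25]{Mar11}. Its rational generators are big or isotropic. For the
known types, non-zero isotropic integral classes in $\overline{\rm Mov}(F)$ define rational Lagrangian
fibrations~\cite{Mat17,MR21,MO22}. So all the generators are effective, and the argument in (1) applies.
The remaining case was noted above.

(3) Strict transform identifies numerical classes, linear systems and pseudo-automorphisms.

(4) Klt singularities are rational, so a resolution of one factor has irregularity zero. Passing to a
product of resolutions, we see that every Weil divisor on $F_1\times F_2$ is linearly equivalent to
$p_1^*H_1+p_2^*H_2$. Hence the product is $\qq$-factorial. By the K\"unneth formula, if this divisor is
big and mobile, then so are $H_1$ and $H_2$. Now take the product of the two groups and the pull-backs of
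the two sets of divisors.
\end{proof}

We also need the following result, for which see~\cite{Amb05,Xu20}.

\begin{theorem}\label{t-aut}
If $(F,\Delta)$ is a Calabi--Yau pair, then $\Aut^0(F,\Delta)$ is an abelian variety of dimension
$h^1(F,\OO_F)$.
\end{theorem}

\subsection{Local volumes and minimal log discrepancies}
Let $v$ be a divisorial valuation centered at a closed point $x$ of an $n$-dimensional variety $X$. Put
\[
\mathfrak a_t(v)=\{s\in\OO_{X,x}\mid v(s)\geq t\},\qquad
\vol_X(v)=\limsup_{t\to\infty}\frac{\dim_\cc\OO_{X,x}/\mathfrak a_t(v)}{t^n/n!}.
\]

\begin{theorem}\label{t-index}
Let $x\in X$ be a klt singularity of dimension $n$, and let $\epsilon>0$. Assume that
$a_v(X)^n\vol_X(v)\geq\epsilon$ for all divisorial valuations $v$ centered at $x$. Then every
$\qq$-Cartier Weil divisor has Cartier index at most $n^n/\epsilon$ at $x$.
\end{theorem}

This is~\cite[Corollary 1.4]{XZ21}, since the local volume is the infimum of $a_v(X)^n\vol_X(v)$ over
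divisorial valuations~\cite{Blu18,LX20}.

For a point $\eta\in X$ of positive codimension, $\mld(\eta)$ denotes the infimum of the log
discrepancies of the divisorial valuations with center $\eta$. For a general closed point $x$ of
$\overline{\{\eta\}}$ we have
\begin{equation}\label{e-general}
\mld(x)=\mld(\eta)+\dim\overline{\{\eta\}}.
\end{equation}
This is a computation on a log resolution~\cite[Proposition 2.3]{Amb99}, so it also holds for
generalized klt pairs.

\begin{theorem}[\cite{Lan26}]\label{t-lsc}
For a klt pair, the function $\mld$ is lower semicontinuous on closed points.
\end{theorem}

\begin{lemma}\label{l-lsc}
For a projective generalized klt pair $(X,B+M)$, the function $\mld$ is lower semicontinuous on closed
points. In particular, it is at most $\dim X$.
\end{lemma}

\begin{proof}
Let $p\colon X'\to X$ be a log resolution on which the nef part descends, and write
$K_{X'}+B'+M'=p^*(K_X+B+M)$. Let $H$ be ample on $X$, and choose $E\geq0$ with $p^*H-E$ ample. For
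rational $0<\epsilon<1$, the divisor $M'+p^*H-\epsilon E$ is ample. It is therefore $\qq$-linearly
equivalent to $\frac1kD$, where $D$ is smooth and $k\geq1/\epsilon$. The divisor
$K_{X'}+B'+\epsilon E+\frac1kD$ is $\qq$-linearly trivial over $X$, so it is the crepant pull-back of a
pair $(X,B_\epsilon)$ with $B_\epsilon\geq0$. We have $v(D)\leq a_v(X')$. By Lemma~\ref{l-compare},
\[
(1-C\epsilon)\,a_v(X,B+M)\leq a_v(X,B_\epsilon)\leq a_v(X,B+M),
\]
with $C$ independent of $\epsilon$ and $v$. So $\mld$ is the supremum of the corresponding functions for
the klt pairs $(X,B_\epsilon)$ with $\epsilon$ small, and Theorem~\ref{t-lsc} applies. The last assertion
holds because $\mld(x)=\dim X$ at a general point.
\end{proof}

The next proposition is Shokurov's argument~\cite{Sho04}, in the form that we need.

\begin{proposition}\label{p-term}
Consider a sequence of flips of projective generalized klt pairs $(X_i,B_i+M_i)$. If all their log
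discrepancies lie in $\frac1I\zz$ for a fixed integer $I>0$, then the sequence is finite.
\end{proposition}

\begin{proof}
Suppose that it is infinite. Let $E_i\subset X_i$ and $E_i^+\subset X_{i+1}$ be the flipping and flipped
loci. Let $\alpha_i$ be the least log discrepancy of a valuation centered in $E_i$. By
Lemma~\ref{l-lsc}, the $\alpha_i$ lie in a finite set. After dropping finitely many flips, we may assume
that $\alpha_i\geq\alpha$ for all $i$, with equality infinitely often. Choose $d$ such that, for
infinitely many $i$, the locus $E_i$ contains a $d$-dimensional subvariety whose generic point has
minimal log discrepancy $\alpha$.

Let $S_i\subset X_i$ be the set of closed points with $\mld\leq\alpha+d$. It is closed by
Lemma~\ref{l-lsc}, and the flip identifies $U_i=S_i\setminus E_i$ with $S_{i+1}\setminus E_i^+$. Every
valuation centered in $E_i^+$ has log discrepancy greater than $\alpha$ on $X_{i+1}$. By
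\eqref{e-general}, the set $S_{i+1}\cap E_i^+$ contains no $d$-dimensional subvariety, while
$S_i\cap E_i$ contains one for infinitely many $i$.

For an algebraic set $S$, let $\beta(S)$ be the dimension of the span of the $d$-dimensional subvarieties
in the Borel--Moore homology group $H^{\rm BM}_{2d}(S,\qq)$. Restriction to an open subset is surjective
on these spans. Since $H^{\rm BM}_{2d}(S_{i+1}\cap E_i^+,\qq)=0$, we get
$\beta(S_{i+1})=\beta(U_i)\leq\beta(S_i)$. A subvariety of the projective set $S_i$ has non-zero class.
So the inequality is strict for infinitely many $i$, which is impossible.
\end{proof}

\section{The cone conjecture and termination of flips}

\subsection{Weights}
In this subsection, $W$ is a smooth projective variety of dimension $n$, and $A$ is an effective very
ample divisor on $W$. For a finite formal sum $\nu=\sum c_uu$ of divisorial valuations with real
coefficients, put
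\[
\nu(D)=\sum c_u\,u(D),\qquad \|\nu\|=\sum|c_u|\,a_u(W).
\]
By Lemma~\ref{l-compare}, each divisor $D$ satisfies $|\nu(D)|\leq C\|\nu\|$ with $C$ independent of
$\nu$. The value of the constant $C$ may change from line to line.

\begin{definition}
A \emph{weight} on $W$ is a pair $(\lambda,\nu)$, where $\nu$ is a sum as above and $\lambda$ is a real
valued linear function on $\qq$-divisors, such that
\begin{enumerate}
\item $\lambda(D)\geq0$ if $D\geq0$, and
\item $\lambda(D)=\nu(D)$ if $D\equiv0$.
\end{enumerate}
\end{definition}

In the application, $\lambda(D)$ measures the order of the transform of $D$ on another model.

Let $P$ be a reduced divisor on $W$, possibly zero. Let $k_P\subset\cc(W)$ be the fraction field of
$\OO(W\setminus P)$. This ring is integrally closed in $\cc(W)$, so $k_P$ is algebraically closed in
$\cc(W)$.

\begin{definition}
The divisor $P$ has \emph{finite rank} if, for every integral divisor $R$, the set
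$H^0(W\setminus P,\OO_W(R))\subset\cc(W)$ spans a finite dimensional vector space over $k_P$.
\end{definition}

We begin with a relative form of Izumi's inequality. Its proof uses the classical method of Wronskians.

\begin{lemma}\label{l-wronskian}
Let $\cc\subset k\subset\cc(W)$ be a subfield that is algebraically closed in $\cc(W)$. Let
$e_1,\dots,e_N\in\cc(W)$ be linearly independent over $k$. There are a constant $C$ and a reduced divisor
$\Sigma$ such that the following holds for every non-zero $\xi=\sum b_le_l$ with $b_l\in k$.
\begin{enumerate}
\item We have $|u(\xi)-\min_lu(b_l)|\leq Ca_u(W)$ for every divisorial valuation $u$.
\item If $\xi$ has no pole along a prime divisor $Q\not\subset\Sigma$, then neither does any $b_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial_1,\dots,\partial_s$ be the commuting $k$-derivations dual to a transcendence basis of
$\cc(W)$ over $k$. Their common kernel is $k$. We claim that the vectors
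$(\partial^\alpha e_1,\dots,\partial^\alpha e_N)$, for $\alpha\in\mathbb N^s$, span $\cc(W)^N$. The space
of vectors $(c_l)$ with $\sum c_l\partial^\alpha e_l=0$ for all $\alpha$ is stable under each
$\partial_j$. If it is not zero, take a non-zero element with as few non-zero entries as possible, and
scale one entry to $1$. Its derivatives vanish by minimality, so it lies in $k^N$. This contradicts the
independence of the $e_l$, and the claim follows.

Hence there are finite sums $\mathcal D_l=\sum_\alpha c_{l\alpha}\partial^\alpha$, with
$c_{l\alpha}\in\cc(W)$, such that $\mathcal D_l(e_m)=\delta_{lm}$. They are $k$-linear, so
$b_l=\mathcal D_l(\xi)$. Let $\Sigma$ contain the poles of the functions $c_{l\alpha}$ and of the
rational vector fields $\partial_j$. This gives (2).

Let $u=\ord_E$, where $E$ lies on a smooth model $W'\to W$. Let $\partial$ be a vector field that is
regular at the center of $u$ on $W$. By Cramer's rule, it has a pole of order at most
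$\ord_E(K_{W'/W})=a_u(W)-1$ along $E$. Therefore $u(\partial\varphi)\geq u(\varphi)-a_u(W)$ for every
rational function $\varphi$. By Lemma~\ref{l-compare}, the poles of the $\partial_j$ and of the
$c_{l\alpha}$ have order at most $Ca_u(W)$ along $u$. It follows that $u(b_l)\geq u(\xi)-Ca_u(W)$. On the
other hand, $u(\xi)\geq\min_lu(b_l)+\min_lu(e_l)$. Together these give (1).
\end{proof}

The main point of the next proposition is that the constant does not depend on the size of $\Xi$.

\begin{proposition}\label{p-step}
Let $P$ be a reduced divisor of finite rank, and let $D_1,\dots,D_r$ be effective $\qq$-divisors on $W$.
There is a constant $C$ with the following property. Let $G$ be an effective $\qq$-divisor with
\[
G\equiv\Xi+\sum h_kD_k,
\]
where $\Xi$ is any $\qq$-divisor supported on $P$ and $h_k\in\qq\cap[0,1]$. Then every weight
$(\lambda,\nu)$ satisfies
\[
\sum h_k\lambda(D_k)\leq\lambda(G)+C\bigl(\lambda(P)+\|\nu\|\bigr).
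\]
\end{proposition}

\begin{proof}
We call an object \emph{fixed} if it does not depend on $G$, $\Xi$, the $h_k$ or the weight. All
constants below are fixed. Let $\mathcal U$ be the finite set of valuations occurring in $\nu$.

\emph{Step 1. We replace $G$ by an integral divisor.}
The class of $G-\lceil\Xi\rceil$ lies in a fixed compact subset of $N^1(W)_\rr$. So there is a fixed
effective integral divisor $R$ such that $\lceil\Xi\rceil+R-K_W-nA-G$ is ample. Let $\mathcal J(G)$ be
the multiplier ideal of $G$. The sheaf $\OO_W(\lceil\Xi\rceil+R)\otimes\mathcal J(G)$ is globally
generated~\cite[Proposition 9.4.26]{Laz04}. For every divisorial valuation $u$ we have
\[
u(G)-a_u(W)\leq u(\mathcal J(G))\leq u(G).
\]
The first inequality follows from the definition of $\mathcal J(G)$. The second follows from
subadditivity~\cite[Theorem 9.5.20]{Laz04}, which gives
$\OO_W(-mG)=\mathcal J(mG)\subset\mathcal J(G)^m$ when $mG$ is integral. A general section thus yields
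$\xi\in\cc(W)^*$ with
\begin{equation}\label{e-G1}
G_1:=\dv\xi+\lceil\Xi\rceil+R\geq0,\qquad |u(G_1)-u(G)|\leq a_u(W)\quad(u\in\mathcal U).
\end{equation}

\emph{Step 2. We replace $\xi$ by an element of $k_P$.}
Fix a basis $e_1,\dots,e_N$ of the $k_P$-span of $H^0(W\setminus P,\OO_W(R))$, and write
$\xi=\sum b_le_l$. Let $b\in k_P^*$ be a general $\cc$-linear combination of the $b_l$. Then
$u(b)\geq\min_lu(b_l)$ for all $u$, with equality on $\mathcal U$. Lemma~\ref{l-wronskian} gives
\begin{equation}\label{e-b}
|u(b)-u(\xi)|\leq Ca_u(W)\quad(u\in\mathcal U).
\end{equation}
Apply part (1) of that lemma to the components of $P+R+\Sigma$, and part (2) to all other prime divisors.
We obtain a fixed effective divisor $R'$ with $\dv b+\lceil\Xi\rceil+R'\geq0$.

Let $R''$ be obtained from $R'$ by deleting the components $Q\not\subset P$ for which $\ord_Q$ is trivial
on $k_P$. Neither $\dv b$ nor $\lceil\Xi\rceil$ contains such a component. Hence
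\[
G_2:=\dv b+\lceil\Xi\rceil+R''\geq0.
\]
If $Q\not\subset P$ is a component of $R''$, then some fixed non-zero $\varphi\in\OO(W\setminus P)$
vanishes along $Q$. So $Q\leq\dv\varphi+mP$ for a fixed $m$, and
$\lambda(Q)\leq\nu(\dv\varphi)+m\lambda(P)$. Therefore
\begin{equation}\label{e-R}
\lambda(R'')\leq C\bigl(\lambda(P)+\|\nu\|\bigr).
\end{equation}

\emph{Step 3. We compare $G$ and $G_2$.}
We have $G_2-G_1=\dv(b/\xi)+R''-R$. By \eqref{e-G1} and \eqref{e-b}, it follows that
$|\nu(G-G_2)|\leq C\|\nu\|$. Moreover,
\[
G-G_2\equiv\Theta:=\sum h_kD_k-(\lceil\Xi\rceil-\Xi)-R''.
\]
The divisor $\Theta$ is supported on a fixed divisor and has bounded coefficients, so
$|\nu(\Theta)|\leq C\|\nu\|$. The two properties of a weight now give
\[
\lambda(\Theta)=\lambda(G)-\lambda(G_2)+\nu(\Theta-G+G_2)\leq\lambda(G)+C\|\nu\|.
\]
Since $\lceil\Xi\rceil-\Xi\leq P$, the proposition follows from \eqref{e-R}.
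\end{proof}

\begin{corollary}\label{c-weight}
Let $P_0$ be a reduced divisor and let $D_1,\dots,D_r$ be effective $\qq$-divisors on $W$. Assume that
\[
P_J:=\Supp\Bigl(P_0+\sum_{k\in J}D_k\Bigr)
\]
has finite rank for every $J\subset\{1,\dots,r\}$. There is a constant $C$ with the following property.
Let $G\equiv\Xi+\sum h_kD_k$ be an effective $\qq$-divisor, where $\Xi$ is supported on $P_0$ and
$h_k\in\qq_{\geq0}$. Assume that $G+mP_0$ is big for some $m$. Then every weight with
$\lambda(G)=\lambda(P_0)=0$ satisfies $\lambda(A)\leq C\|\nu\|$.
\end{corollary}

\begin{proof}
Order the indices so that $h_1\geq\dots\geq h_s>0$ and $h_k=0$ for $k>s$. Put $P_j=P_{\{1,\dots,j\}}$.
There are finitely many possibilities for the order and for $s$, so our constants may depend on them.
For $0\leq j<s$, apply Proposition~\ref{p-step} to $P_j$ and $G/h_{j+1}$, moving the terms with $k\leq j$
into $\Xi$. We get
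\[
\lambda(D_{j+1})\leq C\bigl(\lambda(P_j)+\|\nu\|\bigr).
\]
By induction, $\lambda(P_s)\leq C\|\nu\|$. The big divisor $G+mP_0$ is numerically equivalent to a divisor
supported on $P_s$, so $P_s$ is big. Hence $A\leq m'P_s+\dv\varphi$ for some $m'$ and $\varphi$ depending
only on $P_s$. Then $\lambda(A)\leq m'\lambda(P_s)+\nu(\dv\varphi)\leq C\|\nu\|$.
\end{proof}

\subsection{A model of the Iitaka fibration}\label{s-model}
Let $(V,\Delta)$ be as in Theorem~\ref{t-vol}. Let $f\colon V^{\min}\to Z$ be the Iitaka fibration of a good
minimal model whose generic fiber is virtually polyhedral. Let $K'$ and $(F',\Delta')$ be as in
Definition~\ref{d-poly}, and let $Z'$ be the normalization of $Z$ in $K'$.

Choose a normal projective variety $Y$ over $Z'$ with generic fiber $F'$. After replacing it with the
normalized graph of the map to $V^{\min}$, which does not change $F'$, we have a generically finite
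morphism $\tau\colon Y\to V^{\min}$ over $Z$. Define $\Delta_Y$ by
$K_Y+\Delta_Y=\tau^*(K_{V^{\min}}+\Delta^{\min})$. It restricts to $\Delta'$ on $F'$. If a divisorial
valuation $u$ of $Y$ restricts to $e_uw$, where $w$ is a divisorial valuation of $V$, then
\begin{equation}\label{e-hurwitz}
a_u(Y,\Delta_Y)=e_u\,a_w(V^{\min},\Delta^{\min})
\end{equation}
by the Hurwitz formula (see the proof of~\cite[Proposition 5.20]{KM98}). In particular, $(Y,\Delta_Y)$ is
sub-klt.

Fix a resolution $\rho\colon W\to Y$, and let $W_\eta$ be the generic fiber of $W\to Z'$. For a
$\qq$-divisor $D$ on $F'$, let $D^W$ be the closure in $W$ of the divisor $\rho^*D$ on $W_\eta$. A prime
divisor is \emph{vertical} if it does not dominate $Z'$.

When $F'$ is irregular, numerical equivalence on $F'$ is weaker than numerical equivalence on $W$ modulo
vertical divisors. We correct this by translations, as Kawamata~\cite{Kaw97} does for fibered
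threefolds.

\begin{lemma}\label{l-translate}
There are effective divisors $D_1,\dots,D_r$ on $F'$ and a finitely generated group $\Gamma$ of
pseudo-automorphisms of $(F',\Delta')$ with the following property. For every big mobile divisor $H$ on
$F'$, there are $g\in\Gamma$ and $h_k\in\qq_{\geq0}$ such that $(g^*H)^W-\sum h_kD_k^W$ is numerically
equivalent to a vertical $\qq$-divisor.
\end{lemma}

\begin{proof}
Start with the divisors $D_k$ and the group $\Gamma$ of Definition~\ref{d-poly}. Let
$\mathcal N\subset\Pic(F')_\qq$ consist of the classes $\rho_*(T|_{W_\eta})$, where $T$ is a numerically
trivial $\qq$-divisor on $W$. The space $\Pic(F')_\qq/\mathcal N$ is a quotient of $N^1(W)_\qq$, so it is
finite dimensional. By the negativity lemma, $T|_{W_\eta}$ is the pull-back of its push-forward. Hence,
if the class of $D$ lies in $\mathcal N$, then $D^W$ is numerically equivalent to a vertical divisor.

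Let $\mathcal A=\Aut^0(F',\Delta')$. For a Cartier divisor $D$, the map $t\mapsto t^*D-D$ is a
homomorphism of abelian varieties $\phi_D\colon\mathcal A\to\mathbf{Pic}^0_{F'}$. Since $\mathcal A$ is
connected, it acts trivially on $\mathbf{Pic}^0_{F'}$. So, after tensoring with $\qq$, the map $\phi_D$
depends only on the numerical class of $D$. Suppose that $D$ is big. The identity component of
$\ker\phi_D$ is an abelian variety, so it acts trivially on each projective space $|mD|$. It therefore
acts trivially on $F'$, and $\ker\phi_D$ is finite. By Theorem~\ref{t-aut}, $\phi_D$ is an isogeny.

Choose $t_1,\dots,t_s\in\mathcal A(K')$ whose images span the image of the linear map
\[
(\phi_{D_1},\dots,\phi_{D_r})\colon\mathcal A(K')\otimes\qq\longrightarrow
\bigl(\Pic(F')_\qq/\mathcal N\bigr)^r.
\]
For $I\subset\{1,\dots,s\}$, put $t_I=\sum_{j\in I}t_j$.

Let $H$ be big and mobile. After applying an element of $\Gamma$, we have $H\equiv D:=\sum h_kD_k$. As
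$\phi_D$ is an isogeny, $H-D=\ph_D(t)$ in $\Pic(F')_\qq$ for some $t\in\mathcal A(K')\otimes\qq$. Thus
$H=D+\sum x_j\phi_D(t_j)$ modulo $\mathcal N$, with $x_j\in\qq$. Let $t'=-\sum\lfloor x_j\rfloor t_j$.
Write the vector of fractional parts $(\{x_j\})_j$ as a rational convex combination of the vertices of
the unit cube, with coefficients $\theta_I$. Then, modulo $\mathcal N$,
\[
t'^*H=H+\phi_D(t')=D+\sum_j\{x_j\}\phi_D(t_j)=\sum_{I,k}\theta_Ih_k\,t_I^*D_k.
\]
It remains to replace the $D_k$ by the divisors $t_I^*D_k$, and to adjoin $t_1,\dots,t_s$ to $\Gamma$.
\end{proof}

We view $\Gamma$ as a group of birational automorphisms of $Y$ over $Z'$. A finite set of generators and
their inverses contract only finitely many prime divisors of $Y$, and these are vertical. Also, finitely
many vertical prime divisors of $W$ span the classes of all vertical divisors in $N^1(W)_\qq$. Choose an
effective ample $\qq$-divisor $L$ on $Z$ with
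\[
K_{V^{\min}}+\Delta^{\min}\sim_\qq f^*L,
\]
whose support contains the images of all these divisors. If $Z$ is a point, then $L=0$. Let
$P_0\subset W$ be the reduced preimage of $\Supp L$, and let $Y^\circ\subset Y$ be the preimage of
$Z\setminus\Supp L$.

\begin{lemma}\label{l-model}
With this notation, the following statements hold.
\begin{enumerate}
\item The group $\Gamma$ permutes the prime divisors of $Y^\circ$.
\item The function $u\mapsto a_u(Y,\Delta_Y)$ is $\Gamma$-invariant.
\item Every vertical $\qq$-divisor on $W$ is numerically equivalent to one supported on $P_0$.
\item For every effective divisor $D$ on $F'$, the divisor $P=\Supp(P_0+D^W)$ has finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (3) follow from the choice of $L$.

(2) Let $L_Y$ be the pull-back of $L$ to $Y$. For some $q>0$, there is a rational $q$-canonical form
$\Omega$ on $Y$ with divisor $q(L_Y-\Delta_Y)$. Then
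\[
a_u(Y,\Delta_Y)=1+\tfrac1q\ord_u(\Omega)-u(L_Y).
\]
An element $g\in\Gamma$ preserves the divisor of $\Omega$ on $F'$, so $g^*\Omega=\gamma\Omega$ with
$\gamma\in K'^*$. It acts trivially on $Z'$, so it fixes $\gamma$ and does not change $u(L_Y)$. Hence the
numbers $a_{g^ju}(Y,\Delta_Y)$, for $j\in\zz$, form an arithmetic progression with difference
$\pm u(\gamma)/q$. They are all positive, so the difference is zero.

(4) Let $R$ be an integral divisor on $W$. We may assume that $D$ is Cartier. Let $\kappa$ be its Iitaka
dimension. We claim that
\begin{equation}\label{e-growth}
h^0(W_\eta,m\rho^*D+R)\leq Cm^\kappa\qquad(m\geq1).
\end{equation}
To check this, we may extend scalars to $\overline{K'}\simeq\cc$. Apply Theorem~\ref{t-gmm} to a small
$\qq$-factorialization of $(F',\Delta'+\epsilon D)$ with $0<\epsilon\ll1$. We get a birational
contraction $W_\eta\dashrightarrow F''$ under which $\rho^*D$ pushes forward to a semiample divisor $D''$
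of Iitaka dimension $\kappa$. Let $R''$ be the push-forward of $R$, and let $\psi$ be the contraction
defined by $D''$. The left side of \eqref{e-growth} is at most $h^0(F'',mD''+R'')$. For sufficiently
divisible $m$, this is a Hilbert function of the coherent sheaf $\psi_*\OO_{F''}(R'')$ on a variety of
dimension $\kappa$. The left side of \eqref{e-growth} is non-decreasing in $m$, so the claim follows.

The preimage of $Z\setminus\Supp L$ in $Z'$ is affine. So $\OO(W_\eta\setminus P)$ is a localization of
$\OO(W\setminus P)$, and $H^0(W_\eta,m\rho^*D)\subset k_P$ for all $m$. Let
$e_1,\dots,e_N\in H^0(W\setminus P,\OO_W(R))$ be linearly independent over $k_P$. They lie in
$H^0(W_\eta,m_0\rho^*D+R)$ for some $m_0$, and therefore
\[
N\cdot h^0(W_\eta,m\rho^*D)\leq h^0(W_\eta,(m+m_0)\rho^*D+R)\leq C(m+m_0)^\kappa.
\]
There is a constant $c_0>0$ with $h^0(W_\eta,m\rho^*D)\geq c_0m^\kappa$ for all large and divisible $m$.
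Letting $m\to\infty$ gives $N\leq C/c_0$.
\end{proof}

\subsection{Local volumes and termination of flips}

\begin{proof}[Proof of Theorem~\ref{t-vol}]
We keep the notation of \S\ref{s-model}, and we fix an effective very ample divisor $A$ on $W$. Let
$\delta=\deg\tau$. Let $X$ and $v$ be as in the statement, let $x\in X$ be the center of $v$, and put
$a=a_v(V,\Delta)$. The constants $C$ below do not depend on $X$ or $v$.

\emph{Step 1. We find a divisor of controlled order along $v$.}
Choose compatible canonical divisors on all models, and write
$K_{V^{\min}}+\Delta^{\min}=f^*L+\frac1q\dv\sigma$. Put $N_X=K_X+\Delta_X-\frac1q\dv\sigma$, and define
$N_V$ in the same way. For a prime divisor $E$ on a higher model $X'$, the sum
$a_E(X,\Delta_X)+\ord_E(N_X)$ is one plus the coefficient of $E$ in $K_{X'}-\frac1q\dv\sigma$. So it does
not depend on $X$, and
\begin{equation}\label{e-N}
a_w(X,\Delta_X)+w(N_X)=a_w(V^{\min},\Delta^{\min})+w(f^*L)
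\end{equation}
for every divisorial valuation $w$. Taking $X=V$, we see that $N_V\geq0$. We also see that its support
contains every prime divisor of $V$ that is contracted on $V^{\min}$ or is a component of $f^*L$. The
divisor $N_X$ is the push-forward of $N_V$, so it has the same properties, and its coefficients lie in a
fixed finite set.

Let $\mathcal E$ be the set of components of $N_X$. As a set of valuations, it is contained in a fixed
finite set. Since $(X,\Delta_X)$ is log canonical, \eqref{e-N} and Lemma~\ref{l-compare} give
\begin{equation}\label{e-E}
\sum_{E\in\mathcal E}v(E)\leq Ca.
\end{equation}

\emph{Step 2. We choose a map from $W$ to $X$.}
Let $H_X$ be an effective very ample divisor on $X$ that does not contain $x$. Pull it back to a
resolution of $Y\dashrightarrow X$, push it forward to $Y$, and restrict it to $F'$. This gives an
effective big mobile divisor $H$ on $F'$. Let $g\in\Gamma$ be given by Lemma~\ref{l-translate}, and put
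$G=(g^*H)^W$. By Lemma~\ref{l-model}(3),
\[
G\equiv\Xi+\sum h_kD_k^W,
\]
where $\Xi$ is supported on $P_0$ and $h_k\geq0$. The divisor $G$ is big over $Z'$, so $G+mP_0$ is big for
$m\gg0$. Let
\[
\pi\colon W\xrightarrow{\ \rho\ }Y\overset{g}{\dashrightarrow}Y\dashrightarrow X
\]
be the composition. It has degree $\delta$, and we use it to regard $\cc(X)$ as a subfield of $\cc(W)$.

For a divisorial valuation $w$ of $\cc(X)$, write $u\mid w$ for the divisorial valuations of $\cc(W)$
lying over it. Let $e_u$ and $f_u$ be the ramification index and the residue degree, so that
$\sum_{u\mid w}e_uf_u=\delta$. Put $w^\sharp=\sum_{u\mid w}f_uu$. By Lemma~\ref{l-model}(2), formula
\eqref{e-hurwitz} remains valid for the inclusion given by $\pi$. Lemma~\ref{l-compare} then gives
\begin{equation}\label{e-sharp}
a_u(W)\leq Ce_u\,a_w(V,\Delta)\quad(u\mid w),\qquad \|w^\sharp\|\leq Ca_w(V,\Delta),
\end{equation}
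with $C$ independent of $g$.

\emph{Step 3. We construct a weight.}
For a $\qq$-divisor $D$ on $W$, put $\pi_*D=\sum_E\ord_E^\sharp(D)\,E$, where $E$ runs over the prime
divisors of $X$. Since $X$ is $\qq$-factorial, the numbers $v(E)\geq0$ are defined. Put
\[
\lambda(D)=\sum_{E\notin\mathcal E}v(E)\ord_E^\sharp(D),\qquad
\nu=v^\sharp-\sum_{E\in\mathcal E}v(E)\ord_E^\sharp.
\]
By \eqref{e-E} and \eqref{e-sharp}, we have $\|\nu\|\leq Ca$.

We check that $(\lambda,\nu)$ is a weight. Clearly $\lambda$ is non-negative on effective divisors. We
have $\lambda(D)-\nu(D)=v(\pi_*D)-v^\sharp(D)$. Let $X'\to X$ be a resolution on which $v$ is a divisor.
Let $W'\to W$ be a smooth projective model on which $\pi$ lifts to a morphism $W'\to X'$. Pull $D$ back
to $W'$ and push it forward to $X'$. The resulting divisor $D'$ has coefficient $v^\sharp(D)$ along $v$,
and its push-forward to $X$ is $\pi_*D$. If $D\equiv0$, then $D'\equiv0$, so $D'$ is the pull-back of
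$\pi_*D$ by the negativity lemma. Thus $\lambda(D)=\nu(D)$.

Next we show that $\lambda(P_0)=\lambda(G)=0$. Let $E\notin\mathcal E$ be a prime divisor of $X$ that
contains $x$, and let $u\mid\ord_E$. By Step 1, $E$ is a divisor on $V^{\min}$ and is not contained in
$\Supp f^*L$. The morphism $\tau$ is finite over its generic point. By Lemma~\ref{l-model}(1), it follows
that $u$ is the valuation of a prime divisor $Q$ of $Y^\circ$. Hence $u(P_0)=0$. If $Q$ is vertical, then
$u(G)=0$ because $G$ has no vertical component. Otherwise, $u(G)=e_u\ord_E(H_X)$, which is zero because
$x\notin H_X$. So every term in $\lambda(P_0)$ and $\lambda(G)$ vanishes.

By Lemma~\ref{l-model}(4), Corollary~\ref{c-weight} applies, and it gives $\lambda(A)\leq Ca$. Using
\eqref{e-E} and \eqref{e-sharp} again, we obtain
\begin{equation}\label{e-A}
v(\pi_*A)=\lambda(A)+\sum_{E\in\mathcal E}v(E)\ord_E^\sharp(A)\leq Ca.
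\end{equation}

\emph{Step 4. We count sections}, following the idea of~\cite{HQZ25}.
Let $\widetilde\OO$ be the integral closure of $\OO_{X,x}$ in $\cc(W)$. It is a finite $\OO_{X,x}$-module
of rank $\delta$. Fix $u_0\mid v$, and put $e=e_{u_0}$. Let $m>0$ be such that $m\pi_*A$ is Cartier at
$x$, and let $s$ be a local equation for it.

Let $\varphi\in H^0(W,mA)\subset\cc(W)$ be non-zero. If $E$ is a prime divisor through $x$ and
$u\mid\ord_E$, then
\[
u(s)=e_um\ord_E^\sharp(A)\geq m\,u(A)\geq-u(\varphi).
\]
These valuations $u$ correspond to the height one primes of $\widetilde\OO$, so
$s\varphi\in\widetilde\OO$.

The effective divisor $\dv\varphi+mA$ has multiplicity at most $m(A^n)$ at every point of $W$. So its log
canonical threshold is at least $1/(m(A^n))$ by~\cite[Proposition 9.5.13]{Laz04}. Hence
$u_0(\varphi)\leq m(A^n)\,a_{u_0}(W)$. Together with \eqref{e-sharp} and \eqref{e-A}, this gives a
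constant $C_1$, independent of $X$ and $v$, such that
\[
u_0(s\varphi)=em\,v(\pi_*A)+u_0(\varphi)\leq eC_1ma.
\]
Put $t=\lfloor C_1ma\rfloor+1$. The elements of $\mathfrak a_t(v)\widetilde\OO$ have order at least $et$
along $u_0$. So multiplication by $s$ gives an injection
\[
H^0(W,mA)\hookrightarrow\widetilde\OO/\mathfrak a_t(v)\widetilde\OO.
\]
The module $\widetilde\OO$ contains a free submodule of rank $\delta$, with quotient of dimension at most
$n-1$. Also $\mathfrak m_x^t\subset\mathfrak a_t(v)$. Therefore
\[
h^0(W,mA)\leq\delta\dim_\cc\OO_{X,x}/\mathfrak a_t(v)+O(t^{n-1}).
\]
The error term depends on $X$ and $v$, but it disappears when we divide by $m^n/n!$ and let
$m\to\infty$. We get $(A^n)\leq\delta\,(C_1a)^n\vol_X(v)$. So the theorem holds with
$c=(A^n)/(\delta C_1^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $(X_i,B_i+M_i)$ be the generalized pairs in a minimal model program for $K_X+B+M$. Let
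$X_i'\to X_i$ be a small $\qq$-factorialization. Then $V\dashrightarrow X_i'$ is a birational
contraction, and the push-forward $\Delta_i'$ of $\Delta$ is at most the transform of $B_i$. By
\eqref{e-drop}, the pair $(X_i',\Delta_i')$ is klt. By \eqref{e-drop}, monotonicity of log discrepancies
and Lemma~\ref{l-compare}, there is a constant $\epsilon>0$ such that
\[
a_v(X_i')\geq a_v(X_i,B_i+M_i)\geq a_v(X,B+M)\geq\epsilon\,a_v(V,\Delta)
\]
for all $i$ and $v$. Let $n=\dim X$. Theorem~\ref{t-vol} gives
$a_v(X_i')^n\vol_{X_i'}(v)\geq c\epsilon^n$ whenever $v$ is centered at a closed point of $X_i'$. By
Theorem~\ref{t-index}, there is an integer $I>0$, independent of $i$, such that $ID$ is Cartier for every
Weil divisor $D$ on $X_i'$.

Choose $q>0$ such that $qB$ and $qM$ are integral. Then $qI$ times the pull-back of $K_{X_i}+B_i+M_i$ to
$X_i'$ is Cartier. After replacing $q$ with a multiple, we may also assume that $qM'$ is Cartier on a
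model where the nef part descends. All log discrepancies of the pairs $(X_i,B_i+M_i)$ then lie in
$\frac1{qI}\zz$.

The Picard number of $X_i'$ is unchanged by a flip and drops under a divisorial contraction. So all but
finitely many steps are flips, and the program terminates by Proposition~\ref{p-term}.
\end{proof}

\begin{remark}
The integer $I$ in this proof does not depend on the program. So one integer bounds the Cartier indices
of the $\qq$-Cartier Weil divisors on all models reached from $(X,B+M)$, although there may be infinitely
many such models.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c-cone}]
By \eqref{e-drop}, the pair $(X,B)$ is klt. Since $\kappa(K_X+B)\geq0$, it has a weak Zariski
decomposition, and its Iitaka fiber has dimension $d$. By Lemma~\ref{l-poly}(1), a small
$\qq$-factorialization of the geometric Iitaka fiber is polyhedral. So Theorem~\ref{t-main} applies with
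$(V,\Delta)=(X,B)$.

If the cone conjecture holds in all dimensions, then every Iitaka fiber is virtually polyhedral by the
same argument. For a klt pair with a weak Zariski decomposition, let $(V,\Delta)$ be a small
$\qq$-factorialization. If $X$ is not uniruled, let $V$ be a resolution and let $\Delta=0$. Then $K_V$ is
pseudo-effective by~\cite{BDPP}, and a minimal model of $V$ gives a weak Zariski decomposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-known}]
Let $V$ be a resolution of $X$ and let $\Delta=0$. As above, $V$ has a good minimal model, and this model
is terminal. So the geometric Iitaka fiber $F$ is terminal, with $K_F\sim_\qq0$. Let $F_2\to F_1$ be the
\'etale cover in the statement, where $F_1$ is birational to $F$. After collecting the abelian factors
into one, Lemma~\ref{l-poly} shows that $F_2$ is polyhedral.

The varieties $F$ and $F_1$ are birational terminal minimal models, so they are isomorphic in codimension
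one~\cite[Theorem 3.52]{KM98}. Let $\widetilde F$ be the normalization of $F$ in the function field of
$F_2$. Then $\widetilde F\to F$ is \'etale in codimension one, so $\widetilde F$ is klt and its canonical
divisor is the pull-back of $K_F$. Moreover, $\widetilde F$ is isomorphic to $F_2$ in codimension one. By
Lemma~\ref{l-poly}(3), a small $\qq$-factorialization of $\widetilde F$ is polyhedral. Hence the Iitaka
fiber of $V$ is virtually polyhedral, and Theorem~\ref{t-main} applies.
\end{proof}

\end{document}
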